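\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Br}{Br}

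\begin{document}
\title[GIT quotients of the graph space]{The moduli space of stable maps as a GIT quotient for every linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parker obtained $\overline M_{0,n}(\bbP^r,d)$ over $\bbC$ as a quotient of the graph space by $\PGL_2$, using special linearizations without strictly semistable points. We prove this identification for every ample linearization, on each connected component where the quotient is nonempty. The target may be any projective scheme over any noetherian ring, and $\bbP^1$ may be replaced by any flag variety on which the maps in question have a dense orbit. For the graph space of $\bbP^r$ we find all the GIT chambers. In positive genus we show that $\overline M_{g,n}(\bbP^r,d)$ is a quotient of its graph space exactly when $n\ge1$.
\end{abstract}
\maketitle

Let $k$ be a noetherian ring and let $X\subset\bbP^r_k$, $r\ge1$, be a closed subscheme. A \emph{stable map} to $X$ is a morphism $\mu:C\to X$ from a connected projective nodal curve, with distinct smooth marked points $p_1,\dots,p_n$, such that $\omega_C(\sum p_i)\otimes\mu^*\cO(3)$ is ample. Stable maps of genus $g$ and degree $d$ form a proper algebraic stack $\overline{\cM}_{g,n}(X,d)$ with finite diagonal, whose coarse space $\overline M_{g,n}(X,d)$ is projective \cite{FP,AO}. We always assume that $d>0$ or $2g-2+n>0$.

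The group $\PGL_2$ acts on the \emph{graph space} $\overline M_{g,n}(X\times\bbP^1,(d,1))$. For $g=0$ and $X=\bbP^r_{\bbC}$, Parker \cite[Theorem 0.1]{P} proved that certain GIT quotients of this action equal $\overline M_{0,n}(\bbP^r,d)$. His linearizations are small perturbations of bundles pulled back from the linear sigma model, and they must have no strictly semistable points. No such bundle exists when $n=0$ and $d$ is even. His theorem extends one of Hu and Keel \cite{HK} on $\overline M_{0,n}$. Later, Giansiracusa, Jensen and Moon \cite[Proposition 4.6]{GJM} obtained $\overline M_{0,n}$ as a quotient of $\overline M_{0,n}(\bbP^e,e)$, again for a family of linearizations off the walls.

Our main theorem contains these three identifications. Let $Y=H/P$, where $H$ is a split semisimple group over $k$ and $P$ is a standard parabolic subgroup. Let $\gamma$ be a nonnegative integral combination of the Schubert lines, and let $G$ be a reductive group scheme over $k$, with connected fibres, acting on $Y$. Call $(Y,\gamma,G)$ \emph{prehomogeneous} if, over every algebraically closed field over $k$, the group $G$ has a dense orbit on the scheme $\Mor_\gamma(\bbP^1,Y)$ of maps of class $\gamma$. Examples are:
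\begin{itemize}
\item $(\bbP^1,1,\PGL_2)$, which gives the graph space;
\item $(\bbP^e,e,\PGL_{e+1})$;
\item the Grassmannian of rank $a$ quotients of $k^{a+e}$, with degree $e$ and group $\PGL_{a+e}$ (a general map is given by all sections of a balanced bundle);
\item products of prehomogeneous triples.
\end{itemize}
Put
\[
\cW=\overline{\cM}_{0,n}(X\times Y,(d,\gamma)),\qquad \cM=\overline{\cM}_{0,n}(X,d),
\]
with coarse spaces $W$ and $M$. We write $f$ for both forgetful morphisms $\cW\to\cM$ and $W\to M$. The open substack over an open subset of a coarse space is denoted by the corresponding script letter.

\begin{theorem}\label{main}
Let $(Y,\gamma,G)$ be prehomogeneous, and let $L$ be any ample $G$-linearized line bundle on $W$.
\begin{enumerate}
\item The set $M_L=f(W^{ss}(L))$ is open and closed in $M$, and $f$ induces an isomorphism of schemes
\[
W\git_LG\;\cong\;M_L.
\]
In particular, if $M$ is connected, the quotient is either empty or $M$.
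\item For the graph space, $M_L=M$ holds for every $L$ if $n=0$, and for suitable $L$ if $n>0$.
\item For the graph space, if $W^{ss}(L)=W^s(L)$, then $f$ induces an isomorphism of stacks $[\cW^s(L)/\PGL_2]\cong\cM_L$.
\end{enumerate}
\end{theorem}

Here $M$ may be reducible or nonreduced, and $k$ may be $\bbZ$. For $X=\bbP^r$ over an algebraically closed field, even ampleness can be dropped: every complete good quotient of a nonempty invariant open subset of $W$ is $M$ (Corollary \ref{nonample}). Remark \ref{sharp} explains why the remaining hypotheses are needed. For the graph space, Proposition \ref{nonempty} determines $M_L$ for every $L$. For other triples we do not determine which $L$ have semistable points.

Next we describe the semistable loci. As in \cite{P}, a point of the graph space is a \emph{comb}. One component, the \emph{handle}, maps isomorphically to $\bbP^1$. The rest of the curve consists of \emph{teeth}, each attached at one node and lying over one point of $\bbP^1$. A \emph{type} is a pair $S=(I,e)$ with $I\subset\{1,\dots,n\}$ and $0\le e\le d$. Types are ordered componentwise, and $S^c=(I^c,d-e)$. The type of a subcurve records its markings and its degree in $X$. A \emph{rule} is a function $\sigma$ from types to $\{-1,0,1\}$ such that
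\begin{itemize}
\item $\sigma(S^c)=-\sigma(S)$;
\item if $S<S'$ and $\sigma(S)\ge0$, then $\sigma(S')=1$;
\item $\sigma(\{i\},0)=-1$ for all $i$.
\end{itemize}

\begin{theorem}\label{chambers}
Let $W$ be the genus zero graph space of $\bbP^r$ over an algebraically closed field. The pairs $W^s(L)\subset W^{ss}(L)$ with $L$ ample and $W^s(L)\ne\emptyset$ are in bijection with the rules. For the rule $\sigma$, a comb is semistable (respectively stable) exactly when each of its teeth has a type with $\sigma\le0$ (respectively $\sigma<0$).
\end{theorem}

For fixed $d$ and even $n\ge4$ this gives at least $2^{\frac12\binom{n}{n/2}}$ different open sets with geometric quotient $M$, while the linearizations of \cite{P} give $2^{O(n^2)}$. Finally, we determine what survives in positive genus.

\begin{theorem}\label{genus}
Let $k$ be an algebraically closed field, let $g\ge1$, and let $W=\overline M_{g,n}(X\times\bbP^1,(d,1))$.
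\begin{enumerate}
\item If $n\ge1$, there is an ample linearization $L$ for which the forgetful morphism induces $W\git_L\PGL_2\cong\overline M_{g,n}(X,d)$.
\item For any ample linearization, no stable point lies over a map with smooth domain. If $n=0$, no semistable point lies over such a map.
\end{enumerate}
\end{theorem}

There are other related GIT constructions. Kiem and Moon compare $\overline M_{0,0}(\bbP^r,d)$ with the quotient of the linear sigma model for $d\le3$ \cite{KM1}, and treat Hassett's spaces by quotients of blow-ups of $(\bbP^1)^n$ \cite{KM2}. Baldwin and Swinarski \cite{BS,Ba} construct spaces of stable maps in all genera from Hilbert schemes, which is a different quotient problem.

The proofs in \cite{P,GJM} compare Picard numbers, and this is not possible for a general target. We use instead that $f$ is flat. Over $\bbC$, Hu \cite[Theorem 2.1.1]{H} observed that the GIT quotients of a flat family form a flat family, and our argument starts from the same idea. Two difficulties remain. A line bundle on $W$ need not come from the space of maps to $\bbP^r\times Y$, where the domain can be smoothed. Also, invariants need not commute with base change outside characteristic zero. These are handled by Lemmas \ref{extend} and \ref{invariants}.

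Section 1 contains preliminaries. Section 2 shows that a fibre of $f$ has at most a point as its quotient. Section 3 proves parts (1) and (3) of Theorem \ref{main}. Section 4 proves part (2) and Theorem \ref{chambers}, and Section 5 proves Theorem \ref{genus}.

\section{Preliminaries}

\subsection{Quotients and Coarse Spaces}
We use GIT in the following form.

\begin{theorem}[\cite{MFK,Se,A}]\label{GIT}
Let a reductive group scheme $G$ act on a projective scheme $V$ over a noetherian ring, and let $L$ be ample and linearized. Then $V\git_LG=\Proj\bigoplus_jH^0(V,L^j)^G$ is projective. The morphism $q:V^{ss}\to V\git_LG$ is affine, surjective, and universal for invariant morphisms to schemes, and $(q_*\cO)^G=\cO$. Each geometric fibre of $q$ contains exactly one closed orbit. The formation of $V^{ss}$ commutes with change of the base ring and with pullback by finite equivariant morphisms.
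\end{theorem}

A stack $\cZ$ of finite type with finite diagonal has a coarse space $Z$. Its formation commutes with flat base change, and with any base change up to universal homeomorphism. \'Etale locally on $Z$, the stack has a finite flat cover by a scheme $V$ \cite{KeM}.

It follows that a power of any line bundle $B$ on $\cZ$ descends to $Z$, together with any linearization. Indeed, $B|_V$ is trivial locally on $Z$, since $V$ is finite over $Z$. Hence so is its norm, which is a positive power of $B$.

\subsection{The Forgetful Morphism}
The next proof follows Behrend's argument for the flatness of stabilization \cite{Be}.

\begin{lemma}\label{flat}
The morphism $f:\cW\to\cM$ is proper and flat. Its fibre over a geometric point $(C,p_i,\mu)$ is reduced, contains $\Mor_\gamma(C,Y)$ as a dense open substack, and is unchanged when $X$ is replaced by $\bbP^r$.
\end{lemma}

\begin{proof}
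Both stacks are proper, so $f$ is proper. Let $\mathfrak M$ be the stack of all $n$-pointed prestable maps to $X$ of genus zero and degree $d$. Then $f$ factors as $\cW\to\mathfrak M\to\cM$, where the second arrow is stabilization. The first arrow is smooth, because $T_Y$ is globally generated and so its pullback to a nodal curve of genus zero has no $H^1$.

Let $\cM_j=\overline{\cM}_{0,n+j}(X,d)$. Dropping the last $j$ points without stabilizing gives smooth morphisms $\cM_j\to\mathfrak M$, which together are surjective. The composite $\cM_j\to\cM$ is a tower of universal curves \cite[Corollary 4.6]{BM}. (Over any base, this reduces to the case of stable curves by locally adding sections on the nonconstant components.) So $\cM_j\to\cM$ is flat with reduced geometric fibres. By induction on $j$, the tuples of distinct nonspecial points of $C$ are dense in its fibre.

These properties descend along smooth covers and ascend along smooth morphisms. Thus $f$ is flat with reduced geometric fibres, and the locus where no component is contracted is dense in each fibre. That locus is $\Mor_\gamma(C,Y)$. Finally, a family of maps to $\bbP^r$ factors through its stabilization, so it lands in $X$ if the stabilization does.
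\end{proof}

\subsection{Rationality of the Space of Maps}
Over $\bbC$ the following is due to Kim and Pandharipande \cite{KP}. We adapt their use of a torus action to any characteristic.

\begin{lemma}\label{rational}
Let $k$ be an algebraically closed field. If $\Mor_\gamma(\bbP^1,Y)$ is irreducible, then it is rational.
\end{lemma}

\begin{proof}
Choose a regular one-parameter subgroup of $H$. Let $y_0$ be its fixed point in the open Bruhat cell, so that all weights on $T_{y_0}Y$ are positive. Let $y_i$, $i\ge1$, be the fixed points in the cells of codimension one. There is exactly one negative weight on $T_{y_i}Y$, and the other weights are positive. The negative direction is tangent to a Schubert line $\ell_i$ joining $y_i$ to $y_0$. Write $\gamma=\sum\gamma_i[\ell_i]$, and consider the invariant nodal curve
\[
\Gamma=(\bbP^1\times y_0)\cup\bigcup_j(z_j\times\ell_{i(j)})\subset\bbP^1\times Y,
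\]
where the $z_j$ are distinct and $\ell_i$ occurs $\gamma_i$ times. Since $H^1(\Gamma,T_{\bbP^1\times Y}|_\Gamma)=0$, the Hilbert scheme is smooth at $\Gamma$ and a general deformation of $\Gamma$ is smooth. Such a deformation is a graph. So the component through $\Gamma$ is birational to $\Mor_\gamma(\bbP^1,Y)$.

Let $s\in H^0(\Gamma,N_\Gamma)$ have weight $m\le0$. On $\bbP^1\times y_0$, away from the nodes, $N_\Gamma=T_{y_0}Y\otimes\cO$. So $s$ vanishes there. At $(z_j,y_{i(j)})$, the fibre of $N_\Gamma$ is the sum of $T_{z_j}\bbP^1$, of weight zero, and a space with positive weights. The cotangent line of $\Gamma$ at this point has positive weight. Looking at the leading term of $s$, we see that $s$ vanishes on the $j$-th line, unless $m=0$ and $s$ has a nonzero value in $T_{z_j}\bbP^1$. Hence $H^0(N_\Gamma)$ has no negative weights, and its part of weight zero injects into $\bigoplus_jT_{z_j}\bbP^1$.

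Moving the $z_j$ therefore gives an injective \'etale map from an open subset of $\prod_i\operatorname{Sym}^{\gamma_i}\bbP^1$ to the fixed locus, which is smooth near $\Gamma$. So the fixed component through $\Gamma$ is rational. Since there are no negative weights, the theorem of Bia\l ynicki-Birula \cite{BB} identifies a neighbourhood of $\Gamma$ with the product of an affine space and an open subset of this fixed component.
\end{proof}

\section{Calculations on a Fibre}

From now on $(Y,\gamma,G)$ is prehomogeneous. Fix an algebraically closed field $K$ and a point $m\in\cM(K)$. Let $\cF$ be the fibre of $f$ over $m$, and let $F$ be its coarse space. As $\cM$ has finite diagonal, $F\to W_K$ is finite. So $F$ is a projective $G$-scheme, and it is reduced by Lemma \ref{flat}. The goal of this section is the following.

\begin{proposition}\label{point}
For every ample linearized line bundle $A$ on $F$, the quotient $F\git_AG$ is empty or equal to $\Spec K$.
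\end{proposition}

By Lemma \ref{flat}, we may assume in this section that $k=K$ and $X=\bbP^r$. Then $\cM$ and $\cW$ are smooth, and maps with smooth domain are dense in $\cM$. By a \emph{chart} we mean a smooth morphism $T\to\cM$ from a connected affine variety, with a point $t$ over $m$, such that the universal curve has a section over $T$. Let $T^\circ\subset T$ be the locus of smooth domains. Put $\cZ=\cW\times_{\cM}T$, and let $Z$ be its coarse space.

The stack $\cZ$ is smooth over $K$ and flat over $T$. The generic curve over $T$ is $\bbP^1$. So by Lemmas \ref{flat} and \ref{rational}, the generic fibre of $\cZ\to T$ is geometrically irreducible and has a dense open subscheme that is rational over $K(T)$. Thus $Z$ is a normal variety, birational over $T$ to some $\bbP^N_T$. It is finite over $W\times T$, hence projective over $T$. Its fibres are connected, by Stein factorization. The map $F\to Z_t$ is a finite universal homeomorphism.

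\begin{lemma}\label{injective}
Let $U\subset Z$ be an invariant open set, and let $U\to Q$ be a surjective invariant $T$-morphism to a separated $T$-scheme of finite type. Then $Q(K)\to T(K)$ is injective.
\end{lemma}

\begin{proof}
Take a point of $T$ in the image of $Q$. Choose a morphism $T_1\to T$ from a smooth connected curve whose image contains this point and meets $T^\circ$. The stack $\cZ\times_TT_1$ is flat over $T_1$ with irreducible generic fibre, so it is irreducible. Hence $U\times_TT_1$ and its image $Q_1=(Q\times_TT_1)_{\rm red}$ are irreducible and dominate $T_1$.

A nonempty fibre of $U$ over a point of $T^\circ$ has a dense orbit, so it maps to one point of $Q$. Therefore $Q_1$ is a separated integral curve, and $K(Q_1)/K(T_1)$ is purely inseparable. The normalization of $Q_1$ is open in the normalization of $T_1$ in $K(Q_1)$, which maps bijectively to $T_1$. So $Q_1\to T_1$ is injective.
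\end{proof}

To apply this lemma we must extend $A$ to $Z$.

\begin{lemma}\label{extend}
Let $A\in\Pic(F)$. After replacing $T$ by an \'etale neighbourhood of $t$, there is a line bundle on $Z$ whose pullback to $F$ is numerically equivalent to a positive power of $A$.
\end{lemma}

\begin{proof}
Choose maps $\Gamma_1,\dots,\Gamma_\rho\to\cF$ from smooth connected projective curves whose classes form a basis of $N_1(F)_{\bbQ}$. This is possible because every curve in $F$ lifts to the proper stack $\cF$ after a finite cover. The degrees on these curves give a map $\Pic(F)\to\bbZ^\rho$ with finite cokernel. Fix a prime $\ell\ne\operatorname{char}K$ that does not divide the order of the cokernel.

Let $S$ be the henselization of $T$ at $t$. We claim that the degree map $\Pic(\cZ_S)\to(\bbZ/\ell)^\rho$ is surjective. It suffices to find, for each $A'\in\Pic(F)$, a bundle on $\cZ_S$ with the same degrees modulo $\ell$. Proper base change and topological invariance of \'etale cohomology give
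\[
H^2(Z_S,\mu_\ell)\cong H^2(F,\mu_\ell).
\]
So $c_1(A')$ extends to a class $\alpha$ on $Z_S$.

Let $E$ be the function field of $Z_S$, which is also that of $\bbP^N_S$. Consider $\alpha_E\in H^2(E,\mu_\ell)=\Br(E)[\ell]$. For each point $\xi\in\bbP^N_S$ of codimension one, the map $\Spec E\to Z_S$ extends to $\Spec\cO_\xi$, because $Z_S$ is proper over $S$. So $\alpha_E\in\Br(\cO_\xi)$. By purity, the Brauer group of a regular integral noetherian scheme is the intersection of those of its local rings of dimension one \cite{C}. Thus $\alpha_E\in\Br(\bbP^N_S)[\ell]$. This group is zero, since $S$ is strictly henselian and so $H^2(\bbP^N_S,\mu_\ell)$ is generated by $c_1(\cO(1))$.

The $\mu_\ell$-gerbe over $\cZ_S$ defined by $\alpha$ is therefore trivial over a dense open substack. There it carries a line bundle on which $\mu_\ell$ acts with weight one. The gerbe is a regular noetherian stack, so the reflexive hull of a coherent extension is a line bundle of weight one on the whole gerbe. Its $\ell$-th power descends to some $B\in\Pic(\cZ_S)$, and the gerbe is that of $\ell$-th roots of $B$. In other words, $\alpha$ pulls back to $c_1(B)$. Restricting to $\Gamma_j$ gives $\deg_{\Gamma_j}B\equiv\deg_{\Gamma_j}A'\pmod\ell$. This proves the claim.

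By the claim, $\Pic(\cZ_S)\to\bbZ^\rho$ has finite cokernel. So some bundle on $\cZ_S$ has the same degrees as a positive power of $A$. It is defined over an \'etale neighbourhood of $t$, and a power of it descends to the coarse space.
\end{proof}

The next lemma is a form of the familiar fact that stability is numerical (compare \cite{DH}). We include a proof because $F$ is reducible.

\begin{lemma}\label{numerical}
Let $A$ and $B$ be numerically equivalent ample linearized bundles on $F$. After raising both to a positive power and twisting $B$ by a character of $G$, they have the same weight at every fixed point of every one-parameter subgroup. In particular, they then have the same semistable locus.
\end{lemma}

\begin{proof}
Put $D=A\otimes B^{-1}$. Fix a one-parameter subgroup $\lambda$ and an irreducible component $F'$ of $F$. Let $y_0=\lim_{s\to0}\lambda(s)x$ for general $x\in F'$. In a nondegenerate equivariant projective embedding of $F'$, a general point has a nonzero coordinate of lowest weight. So for each fixed point $y\in F'$, the difference between the weights of an ample bundle at $y$ and at $y_0$ is zero or has a sign independent of the bundle. All the bundles $A\otimes D^j$, $j\in\bbZ$, are ample. Hence $D$ has the same weight at $y$ and $y_0$.

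Two components that meet share a fixed point, and $F$ is connected. So the weight of $D$ is constant on $F^\lambda$. A maximal torus therefore acts on $D$ by a single character $\chi$ at all its fixed points. This character is invariant under the Weyl group, so a multiple of it extends to $G$. For $\lambda$ in the torus, $D$ has weight $\langle\chi,\lambda\rangle$ on all of $F^\lambda$. Every one-parameter subgroup is conjugate to such a $\lambda$, which proves the first statement. The second follows from the Hilbert--Mumford criterion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{point}]
Let $B$ be the bundle on $Z$ given by Lemma \ref{extend}. It is ample on $Z_t$, hence on $Z$ after shrinking $T$. Since $Z$ is normal, a power of $B$ can be linearized \cite{Su}. By Lemma \ref{numerical} we may arrange that $F^{ss}(A)$ is the preimage of $Z^{ss}(B)$.

By Lemma \ref{injective}, $Z\git_BG$ has at most one point over $t$. So $Z_t^{ss}$, and hence $F^{ss}$, contains at most one closed orbit. Thus $F\git_AG$ has at most one point. It is reduced because $F$ is.
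\end{proof}

\section{The Quotient}

We return to arbitrary $k$ and $X$. The following lemma replaces linear reductivity.

\begin{lemma}\label{invariants}
Let $U\subset W$ be an invariant open set. Suppose that every invariant function on every nonempty geometric fibre of $\cU\to\cM$ is constant. Then $f(U)$ is open, and $(f_*\cO_U)^G=\cO_{f(U)}$.
\end{lemma}

\begin{proof}
Openness follows from Lemma \ref{flat}. Let $\Spec R\to f(\cU)$ be smooth. The stack $\mathcal X=[\cU_R/G]$ is faithfully flat and of finite type over $R$. Choose smooth surjections $\Spec A^0\to\mathcal X$ and $\Spec A^1\to\Spec A^0\times_{\mathcal X}\Spec A^0$. For every $R$-algebra $R'$,
\[
\Gamma(\cU_{R'},\cO)^G=\ker(A^0\otimes R'\to A^1\otimes R'),
\]
where the map is the difference of the two pullbacks.

The module $A^1$ is flat over $R$. So is $A^0/R$, because $R\to A^0$ is faithfully flat. By hypothesis, the map $u:A^0/R\to A^1$ is injective after tensoring with the residue field of any prime $\mathfrak p$. Since its source is flat, $u\otimes R/\mathfrak p$ is injective. Now $R$ has a finite filtration with quotients of the form $R/\mathfrak p$, and both modules are flat. Hence $u$ is injective, that is, $\Gamma(\cU_R,\cO)^G=R$.

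This proves the statement for the stacks. It passes to coarse spaces, since these have the same functions as the stacks, also after taking the product with $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $Q=W\git_LG$. The invariant morphism $W^{ss}\to M$ induces a projective morphism $Q\to M$ with image $M_L$. So $M_L$ is closed. It is open by Lemma \ref{flat}.

Let $m$ be a geometric point of $\cM_L$, with $F$ as in Section 2. As $F\to W_K$ is finite, $F^{ss}(L|_F)$ is the preimage of $W^{ss}$. It therefore maps onto the fibre of $Q$ over $m$. This map is invariant, so it is constant by Proposition \ref{point}. Hence $Q\to M_L$ is finite, and
\[
Q=\Spec_{M_L}(f_*\cO_{W^{ss}})^G.
\]
Proposition \ref{point} also gives $\Gamma(\cF^{ss},\cO)^G=\Gamma(F\git G,\cO)=K$. By Lemma \ref{invariants}, $(f_*\cO_{W^{ss}})^G=\cO_{M_L}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
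If the handle of a comb is constant in $X$ and has at most two special points, the comb has an infinite stabilizer. So $f$ contracts no component of a stable comb. Thus $\cW^s$ is open in the smooth $\cM$-scheme of degree one maps from the universal curve to $\bbP^1$. A geometric fibre of that scheme is a disjoint union of copies of $\PGL_2$, one for each component of the curve. Over $\cM_L$, exactly one copy is semistable, by Proposition \ref{point}. So
\[
\PGL_2\times\cW^s\to\cW^s\times_{\cM}\cW^s
\]
is a morphism of smooth $\cM$-schemes that is an isomorphism on geometric fibres. It is therefore an isomorphism, and $\cW^s\to\cM_L$ is a $\PGL_2$-torsor.
\end{proof}

\begin{corollary}\label{nonample}
Let $k$ be an algebraically closed field and $X=\bbP^r$. If a nonempty invariant open set $U\subset W$ has a separated good quotient $Q$, then $Q\to M$ is an open immersion. If $Q$ is complete, then $Q=M$.
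\end{corollary}

\begin{proof}
For each chart $T$, the preimage of $U$ in $Z$ maps onto $Q\times_MT$. By Lemma \ref{injective}, $Q\to M$ is injective. Choose a nonempty affine open set in $Q$ lying over maps with smooth domain, and let $U'$ be its preimage in $U$. The nonempty geometric fibres of $\cU'\to\cM$ are reduced and have a dense orbit. So Lemma \ref{invariants} applies to $U'$, and $Q\to M$ is birational. Since $M$ is a normal variety, Zariski's main theorem finishes the proof.
\end{proof}

\begin{remark}\label{sharp}
The dense orbit is necessary whenever there are stable points. Take $k=\bbC$, $X=\bbP^r$ and any $(Y,\gamma,G)$, and suppose that $W^s(L)\ne\emptyset$ and that $W\git_LG\to M$ is an isomorphism. Both $W$ and $\Mor_\gamma(\bbP^1,Y)$ are irreducible \cite{KP}. Over a general point of $M$, the stable points of $\Mor_\gamma(\bbP^1,Y)$ form a nonempty open set with finitely many orbits. One of these orbits is dense.

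For general $X$, Corollary \ref{nonample} fails. Let $X$ be two lines meeting at a point. Its identity map is an isolated point of $\overline M_{0,0}(X,2)$. The graph space has two open orbits over it, and their union has two points as its quotient.
\end{remark}

\section{Chambers for the Graph Space}

For the rest of the paper $W$ is the graph space and $G=\PGL_2$. We allow rational powers of line bundles. All points are geometric points.

\subsection{Weights}\label{weights}
This subsection applies in any genus. Let $\lambda(s)$ be the automorphism $z\mapsto sz$ of $\bbP^1$. For a fixed point $y$ of $\lambda$, let $w_L(y)$ be the weight of $L$ at $y$. We normalize it so that $\cO_{\bbP^1}(1)$ has weight $1$ at $\infty$ and $-1$ at $0$. Write $x_0$ and $x_\infty$ for the limits of $\lambda(s)x$ at $s=0$ and $s=\infty$. The degree of $L$ on the completed orbit map of $x$ is
\begin{equation}\label{degree}
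\tfrac12\bigl(w_L(x_\infty)-w_L(x_0)\bigr).
\end{equation}
For ample $L$, the Hilbert--Mumford criterion reads
\begin{equation}\label{HM}
x\text{ is semistable}\iff w_L((ax)_0)\le0\text{ for all }a\in G,
\end{equation}
with strict inequalities for stability.

Call a comb \emph{split} if its handle is constant in $X$ and has special points only over $0$ and $\infty$. Split combs are fixed by $\lambda$. For any comb $x$, the limit $x_0$ is split. It has the same tooth or marked point over $\infty$ as $x$, and the rest of $x$, stabilized, lies over $0$. To see this, blow up $(\infty,0)$ in the product of the handle with $\bbA^1$, attach the teeth, and stabilize.

Two kinds of combs will recur.
\begin{itemize}
\item A comb is \emph{bare} if its handle is constant in $X$ and has only one special point. Its orbit is a copy of $\bbP^1$. So for ample $L$ it is unstable, and its weight is negative when the tooth lies over $0$.
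\item For a stable map $m$, let $\iota_i(m)$ be the split comb obtained by attaching a handle at $p_i$, with the node over $0$ and the new $i$-th marking over $\infty$. This defines a section $\iota_i$ of $f:\cW\to\cM$.
\end{itemize}

The ample bundles on $W$ constructed in \cite{FP,AO} are determinants of tautological bundles, so they are linearized. Fix one and call it $A$. Any $f$-ample bundle becomes ample after twisting by a bundle from $M$, and this does not change its weights. So it is enough to construct $f$-ample bundles.

\begin{lemma}\label{pairing}
Let $\cN$ be a $\bbQ$-line bundle on the universal curve over $\cM$ that is nef on the fibres. There is an $f$-nef linearized bundle $D(\cN)$ on $W$ whose weight at a split comb is $a_\infty-a_0$. Here $a_z$ is the degree of the pullback of $\cN$ on the tooth over $z$, or zero if there is no such tooth.
\end{lemma}

\begin{proof}
Pull back $\cN$ and $\cO_{\bbP^1}(1)$ to the universal curve over $\cW$, and let $D(\cN)$ be their Deligne pairing \cite{De}. On a complete curve in the fibre of $f$ over $(C,p_i,\mu)$, its degree is the intersection number on a surface of two nef classes, pulled back from $C$ and from $\bbP^1$. So it is $f$-nef.

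At a split comb, the pairing is the tensor product of the pairings on the components. On the handle, $\cN$ is equivariantly trivial, so the handle contributes weight zero. The tooth over $z$ contributes $\cO_{\bbP^1}(1)_z^{\otimes a_z}$.
\end{proof}

We write $\cN_0=\omega(\sum p_i)\otimes\mu^*\cO(3)$. It is ample on the fibres, of degree $\delta=2g-2+n+3d$.

\subsection{Nonempty Quotients}
We return to genus zero, with $k$ and $X$ arbitrary.

\begin{proposition}\label{nonempty}
A point $m$ lies in $M_L$ if and only if $w_L(\iota_i(m))\le0$ for $i=1,\dots,n$.
\end{proposition}

\begin{proof}
As in the proof of Proposition \ref{point}, choose a chart $T$ and an ample linearized $\bbQ$-line bundle $B$ on $Z$ with the same weights on $F$ as $L$. The image of $Z^{ss}(B)$ in $T$ is open by flatness, and closed because $Z\git_BG$ is projective over $T$. So $F^{ss}\ne\emptyset$ exactly when the dense orbit over a point $t'\in T^\circ$ is semistable.

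This orbit consists of the combs without teeth. For such a comb $x$, the limit $x_0$ is $\iota_i(t')$ if $p_i$ lies over $\infty$. If no marking lies over $\infty$, it is a bare comb with its tooth over $0$. The weight of $B$ is constant along each section $\iota_i:T\to Z$. Now apply \eqref{HM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
If $n=0$, the condition in Proposition \ref{nonempty} is vacuous. In general, $D(\cN_0)$ has weight $-\delta$ along every $\iota_i$, and the weight of $A$ there is locally constant, hence bounded. So for large $j$, a twist of $A\otimes D(\cN_0)^j$ by a bundle from $M$ is as required.
\end{proof}

\subsection{The Semistable Loci}

\begin{proof}[Proof of Theorem \ref{chambers}]
For a comb $x$ and $z\in\bbP^1$, let $S_z(x)$ be the type consisting of the markings over $z$ and the degree of the tooth over $z$. Let $\Phi_S$ be the set of split combs with $S_\infty=S$. It is nonempty and irreducible, since its points are given by one or two pointed genus zero stable maps to $\bbP^r$ through a common point. So $w_L$ takes a single value $w_L(S)$ on $\Phi_S$. The involution $z\mapsto1/z$ gives $w_L(S^c)=-w_L(S)$.

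Let $L$ be ample. By \eqref{HM}, a comb $x$ is semistable exactly when $w_L(S_z(x))\le0$ for all $z$, and stable exactly when these inequalities are strict. If $S<S'$, there is a comb $x$ with $S_\infty(x)=S$ and $S_0(x)=(S')^c$. Then $x_0\in\Phi_S$ and $x_\infty\in\Phi_{S'}$, so \eqref{degree} gives $w_L(S)<w_L(S')$. In particular, if a stable comb exists, then $w_L(\{i\},0)<0$ for all $i$. In that case $\sigma=\operatorname{sign}w_L$ is a rule, and the stable and semistable loci are as stated.

Every rule is $-1$ on $(\emptyset,0)$ and on each $(\{i\},0)$. Every other type occurs as the only tooth of some comb. So different rules give different pairs of loci. It remains to realize a given rule $\sigma$.

Scale $A$ so that $|w_A(S)|<1$ for all $S$, and put
\[
v(S)=\begin{cases}\sigma(S)&\text{if }\sigma(S)\ne0,\\ -w_A(S)&\text{if }\sigma(S)=0,\end{cases}
\qquad b(S)=\frac{1+v(S)}2.
\]
Then $0\le b(S)\le1$ and $b(S)+b(S^c)=1$.

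Each node of a genus zero curve cuts it into two \emph{sides}. We claim that there is a $\bbQ$-line bundle $\cN$ of relative degree one on the universal curve over $\cM$ with degree $b(S)$ on every side of type $S$. The sides of a given type form a connected family. So the degree of a line bundle on a side depends only on its type, and can be computed on a curve with one node. Start with $\cN_0^{1/\delta}$. If $S=S^c$, its degree on a side of type $S$ is $1/2=b(S)$. If $S\ne S^c$, the sides of type $S$ sweep out a divisor in the universal curve, which is a smooth stack. This divisor has degree $-1$ on sides of type $S$, degree $1$ on sides of type $S^c$, and degree zero on all others. Twisting by rational multiples of these divisors proves the claim.

Next we show that $\cN$ is nef on the fibres. Let $C'$ be a component of the domain of a stable map. Let $S_1,\dots,S_m$ be the types of the sides that are attached to $C'$ and do not contain it. Then
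\[
\deg\cN|_{C'}=1-\sum_jb(S_j).
\]
For $j\ne j'$ we have $S_j<S_{j'}^c$. The inequality is strict because $C'$ has positive degree or a third special point. If $b(S_j)>0$, then $\sigma(S_j)\ge0$, so $\sigma(S_{j'}^c)=1$ and $b(S_{j'})=0$. Thus at most one term of the sum is nonzero, and $\deg\cN|_{C'}\ge0$.

By Lemma \ref{pairing}, $D(\cN)$ is $f$-nef with weight $b(S)-b(S^c)=v(S)$ on $\Phi_S$. This includes the split combs with only one tooth, since $b$ vanishes on $(\emptyset,0)$ and $(\{i\},0)$. So $A\otimes D(\cN)$ is $f$-ample, and its weight $w_A+v$ has sign $\sigma$. Combs without teeth are stable for it.
\end{proof}

Let $n\ge4$ be even. Take $\sigma(I,e)=-1$ for $|I|<n/2$ and $\sigma(I,e)=1$ for $|I|>n/2$. On each complementary pair with $|I|=n/2$, choose opposite signs independent of $e$. This gives the $2^{\frac12\binom n{n/2}}$ rules mentioned in the introduction. The chambers of \cite{P} are cut out by at most $2^n(d+1)$ hyperplanes in $\mathbb R^{n+1}$, so there are $2^{O(n^2)}$ of them. For $d=0$, rules without zeros also appear, as full maximally-biconnected complexes, in Hubbard's study of complete but possibly nonprojective torus quotients \cite{Hub}.

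We can now remove the hypothesis on strictly semistable points from the whole of Parker's theorem. Let $\Sigma=(\bbP^1)^n\times\bbP^{(r+1)(d+1)-1}$ be the linear sigma model, and let $\phi:W\to\Sigma$ be the equivariant birational contraction of \cite[Section 1]{P}.

\begin{corollary}
Let $k=\bbC$ and $X=\bbP^r$. Let $E$ be a divisor such that $-E$ is $\phi$-ample, and let $\cL$ be an ample linearization on $\Sigma$ with $\Sigma^s(\cL)\ne\emptyset$. For small $\epsilon>0$, the bundle $L=\phi^*\cL(-\epsilon E)$ satisfies
\[
\phi^{-1}(\Sigma^s)\subset W^s\subset W^{ss}\subset\phi^{-1}(\Sigma^{ss}),\qquad W\git_LG=\overline M_{0,n}(\bbP^r,d).
\]
There is a birational morphism $\bar\phi$ making the following diagram commute:
\[
\begin{CD}
W^{ss}(L)@>f>>\overline M_{0,n}(\bbP^r,d)\\
@V\phi VV@VV\bar\phi V\\
\Sigma^{ss}(\cL)@>>>\Sigma\git_{\cL}G.
\end{CD}
\]
This applies in particular when $n=0$ and $d$ is even.
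\end{corollary}

\begin{proof}
The Hilbert--Mumford weights of $\phi(x)$ are the numbers $w_{\phi^*\cL}(S_z(x))$. There are finitely many types, so for small $\epsilon$ the nonzero weights keep their signs. This gives the inclusions. Then $W^{ss}\ne\emptyset$ and $M$ is connected, so Theorem \ref{main} identifies the quotient. Its universal property gives $\bar\phi$, which is birational because $\phi$ is birational and $\Sigma^s\ne\emptyset$. When $n=0$, the image of a comb without teeth is stable in $\Sigma$.
\end{proof}

\section{Higher Genus}

Now $\cM=\overline{\cM}_{g,n}(X,d)$ and $\cW$ is its graph space. Note first that $f$ never contracts a whole tooth. A contracted tooth would have genus zero, degree zero and at most one marking, and then the comb would not be a stable map.

\begin{proof}[Proof of Theorem \ref{genus}]
(2) Suppose that a comb lies over a map with smooth domain of genus $g\ge1$. Its handle is contracted by $f$, so the handle is constant in $X$ and has at most two special points. The stabilizer is then infinite, and the comb is not stable. There is only one tooth, since no tooth is contracted. If $n=0$, the comb is therefore bare, hence unstable.

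(1) We work over one connected component of $M$ at a time. Write $\iota=\iota_1$, and let $c$ be the constant weight of $A$ along $\iota$. Let $ev:W\to\bbP^1$ be evaluation at $p_1$, and put
\[
L=A\otimes D(\cN_0)^j\otimes ev^*\cO(j\delta-c).
\]
For large $j$ this bundle is $f$-ample, and we twist it by a bundle from $M$ to make it ample. At a split comb $y$ with $p_1$ over $\infty$, Lemma \ref{pairing} gives
\[
w_L(y)=w_A(y)-c+2ja_\infty.
\]
This is zero along $\iota$. If $p_1$ lies on a tooth of $y$, then $a_\infty\ge1$. Since $w_A$ takes finitely many values, we may choose $j$ so that $w_L(y)>0$ for all such $y$. By \eqref{HM}, $W^{ss}$ is then contained in the open set $U$ of combs with $p_1$ on the handle.

Each point $\iota(m)$ is semistable. Indeed, a limit $(a\,\iota(m))_0$ is either $\iota(m)$, or its image under $z\mapsto1/z$, or a bare comb with its tooth over $0$. The first two have weight zero and the last has negative weight.

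Let $\cU_\infty\subset\cU$ be the fibre of $ev$ over $\infty$. We claim that the action of $\lambda$ extends to a morphism
\[
h:\bbA^1\times\cU_\infty\to\cU_\infty
\]
over $\cM$, with $h(0,\cdot)=\iota\circ f$. Take a family $C$ in $\cU_\infty$, and write its map to $\bbP^1$ as $[u_0:u_1]$, where $\infty=[1:0]$. The zero scheme of $u_1$ is the section $p_1$. So on $\bbA^1\times C$, the base scheme of $[su_0:u_1]$ is $\{0\}\times p_1$. Blowing it up gives a family of pointed nodal curves with a morphism to $X\times\bbP^1$. At $s=0$, the curve $C$ maps to $0$, and the exceptional line maps isomorphically to $\bbP^1$ with the first marking over $\infty$. Stabilizing this family gives $h$.

By the claim, the orbit closure of any $x\in U$ contains $\iota(f(x))$. Hence $W^{ss}=U$, and the projective morphism $W\git_LG\to M$ is bijective, so it is finite. It remains to show that $\cO_M\to(f_*\cO_U)^G$ is an isomorphism. It is injective because $\iota$ is a section.

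Let $\psi$ be an invariant function on the part of $U$ over an open subset of $M$. Then $h^*\psi$ agrees with the pullback of $\psi$ by the second projection where $s\ne0$. That locus is schematically dense, so they agree everywhere. Setting $s=0$ gives $\psi=f^*\iota^*\psi$ on $\cU_\infty$. Both sides are invariant, and $G\times\cU_\infty\to\cU$ is smooth and surjective. So the equality holds on $\cU$, and $\psi$ is pulled back from $M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AO} D. Abramovich and F. Oort. Stable maps and Hurwitz schemes in mixed characteristic. arXiv:math/9808074.

\bibitem{A} J. Alper. Adequate moduli spaces and geometrically reductive group schemes. \emph{Algebr. Geom.}, 1:489--531, 2014.

\bibitem{Ba} E. Baldwin. A GIT construction of moduli spaces of stable maps in positive characteristic. \emph{J. London Math. Soc. (2)}, 78:107--124, 2008.

\bibitem{BS} E. Baldwin and D. Swinarski. A geometric invariant theory construction of moduli spaces of stable maps. \emph{Int. Math. Res. Pap.}, Art. ID rpn004, 2008.

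\bibitem{Be} K. Behrend. Gromov--Witten invariants in algebraic geometry. \emph{Invent. Math.}, 127:601--617, 1997.

\bibitem{BM} K. Behrend and Yu. Manin. Stacks of stable maps and Gromov--Witten invariants. \emph{Duke Math. J.}, 85:1--60, 1996.

\bibitem{BB} A. Bia\l ynicki-Birula. Some theorems on actions of algebraic groups. \emph{Ann. of Math. (2)}, 98:480--497, 1973.

\bibitem{C} K. \v Cesnavi\v cius. Purity for the Brauer group. \emph{Duke Math. J.}, 168:1461--1486, 2019.

\bibitem{De} P. Deligne. Le d\'eterminant de la cohomologie. \emph{Contemp. Math.}, 67:93--177, 1987.

\bibitem{DH} I. Dolgachev and Y. Hu. Variation of geometric invariant theory quotients. \emph{Publ. Math. IH\'ES}, 87:5--56, 1998.

\bibitem{FP} W. Fulton and R. Pandharipande. Notes on stable maps and quantum cohomology. In \emph{Algebraic geometry---Santa Cruz 1995}, Proc. Sympos. Pure Math. 62, pages 45--96. Amer. Math. Soc., 1997.

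\bibitem{GJM} N. Giansiracusa, D. Jensen, and H.-B. Moon. GIT compactifications of $M_{0,n}$ and flips. \emph{Adv. Math.}, 248:242--278, 2013.

\bibitem{H} Y. Hu. Toric degenerations of GIT quotients, Chow quotients, and $\overline M_{0,n}$. arXiv:math/0607824.

\bibitem{HK} Y. Hu and S. Keel. Mori dream spaces and GIT. \emph{Michigan Math. J.}, 48:331--348, 2000.

\bibitem{Hub} A. Hubbard. All crepant resolutions of hyperpolygon spaces via their Cox rings. arXiv:2406.04117.

\bibitem{KeM} S. Keel and S. Mori. Quotients by groupoids. \emph{Ann. of Math. (2)}, 145:193--213, 1997.

\bibitem{KM1} Y.-H. Kiem and H.-B. Moon. Moduli space of stable maps to projective space via GIT. arXiv:0711.4929.

\bibitem{KM2} Y.-H. Kiem and H.-B. Moon. Moduli spaces of weighted pointed stable rational curves via GIT. arXiv:1002.2461.

\bibitem{KP} B. Kim and R. Pandharipande. The connectedness of the moduli space of maps to homogeneous spaces. In \emph{Symplectic geometry and mirror symmetry (Seoul, 2000)}, pages 187--201. World Scientific, 2001.

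\bibitem{MFK} D. Mumford, J. Fogarty, and F. Kirwan. \emph{Geometric invariant theory}. Springer, third edition, 1994.

\bibitem{P} A. E. Parker. An elementary GIT construction of the moduli space of stable maps. \emph{Illinois J. Math.}, 51, 2007. arXiv:math/0604092.

\bibitem{Se} C. S. Seshadri. Geometric reductivity over arbitrary base. \emph{Adv. Math.}, 26:225--274, 1977.

\bibitem{Su} H. Sumihiro. Equivariant completion. \emph{J. Math. Kyoto Univ.}, 14:1--28, 1974.

\end{thebibliography}
\end{document}
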